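\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nil}{\mathcal{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\KC}{K_{\C}}
\newcommand{\KpC}{K'_{\C}}
\newcommand{\cl}[1]{\overline{#1}}
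\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\tp}[1]{{}^{t}\!#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}

\title[Theta lifting beyond the stable range]
{Theta lifting of nilpotent orbits\\ beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,G')$ be a real reductive dual pair whose members are connected. With no
condition on their sizes, we prove that the inverse image of a nilpotent
$\KpC$-orbit closure under the moment map is reduced, and that its irreducible
components have rational singularities. This determines the regular function
ring of the theta lift. As an application, all nilpotent $\KC$-orbit closures
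for $Sp(p,q)$ and $O^*(2n)$ are normal and Cohen--Macaulay, and we give a closed
formula for their characters. Reducedness fails for each of the remaining
families of dual pairs. For $(O(p,q),Sp(2n,\R))$ with $p,q\ge n$, we decide
when it holds for every Cohen--Macaulay orbit closure.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(G,G')$ be a reductive dual pair in a real symplectic group, with maximal
compact subgroups $K,K'$ and complexified Cartan decompositions
$\mathfrak g=\mathfrak k\oplus\s$, $\mathfrak g'=\mathfrak k'\oplus\s'$.
The underlying symplectic space, viewed as a complex vector space $W$, carries
two $\KC\times\KpC$-equivariant moment maps
\[
\s\xleftarrow{\quad\varphi\quad}W\xrightarrow{\quad\psi\quad}\s' .
\]
For a nilpotent $\KpC$-orbit $\orb'\subset\s'$, we consider the scheme theoretic
inverse image of its closure and the theta lift of its closure:
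\[
\Xi(\orb')=W\times_{\s'}\cl{\orb'},\qquad
\theta(\cl{\orb'})=\varphi\bigl(\Xi(\orb')\bigr).
\]
Nishiyama, Ochiai and Zhu \cite{NOZ} treated the pairs of Table~\ref{table:range}
in the stable range. They proved that $\Xi(\orb')$ is reduced and has a dense
orbit, and they deduced the $\KC$-module structure of $\C[\theta(\cl{\orb'})]$.
Their argument depends on the flatness of $\psi$, which is lost slightly below
the stable range. Loke and Ma \cite{LM} extended the theory to all pairs of
type~I, again in the stable range. Our purpose is to remove this restriction.

\begin{table}[htbp]
\caption{Stable range and descent condition}\label{table:range}
$\begin{array}{l@{\qquad}l@{\qquad}l}
(G,G') & \text{range in \cite{NOZ}} & \orb'\text{ is a descent}\\ \hline
(O(p,q),Sp(2n,\R)) & 2n<p,q & 2n-r_+\le p,\ \ 2n-r_-\le q\\[3pt]
(U(p,q),U(m,n)) & m+n\le p,q & m+n-r_+\le p,\ \ m+n-r_-\le q\\[3pt]
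(Sp(p,q),O^*(2n)) & n\le p,q & 2n-r_+\le 2p,\ \ 2n-r_-\le 2q
\end{array}$
\end{table}

We realize $W$ as a space of linear maps $V'\to V$, and call $\orb'$ a
\emph{descent} if it contains $\psi(A)$ for an injective $A$. This condition on
the individual orbit is spelled out in the last column of the table, where
$r_\pm$ are the ranks of the two matrix components of a point of
$\orb'\subset\s'_+\oplus\s'_-$. In the stable range every orbit is a descent.

\medskip
\noindent\textbf{Notation.}
Varieties are reduced complex schemes of finite type, possibly reducible. Closed
subsets carry the reduced structure. We write $\nil(\s)$ for the set of
nilpotent elements of $\s$, and $I(X)$ for the ideal of $X$.

\medskip
We call a dual pair \emph{connected} if $G$ and $G'$ are connected. The
irreducible connected pairs are
\begin{gather*}
(U(p,q),U(m,n)),\qquad (Sp(p,q),O^*(2n)),\\
(GL_n(\C),GL_m(\C)),\qquad (GL_n(\bbH),GL_m(\bbH)),
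\end{gather*}
with the two members taken in either order.

\begin{introtheorem}[Theorems \ref{thm:reduced} and \ref{thm:descent},
Corollary \ref{cor:components}]\label{thm:A}
Let $(G,G')$ be any connected dual pair and $\orb'\subset\s'$ any nilpotent
orbit. Then $\Xi(\orb')$ is reduced. Each of its irreducible components is the
closure of a $\KC\times\KpC$-orbit, and is normal with rational singularities.
If $\orb'$ is a descent, then $\Xi(\orb')$ is irreducible.
\end{introtheorem}

The theorem is sharp in two respects. Each of the three other families of
irreducible dual pairs contains a pair with $\Xi(0)$ non-reduced
(\S\ref{subsec:counter}). Also, irreducibility can fail when $\orb'$ is not a
descent (Remark~\ref{rem:sharp}).

Outside the stable range, the correspondence of orbits has been studied by Ohta
\cite{Ohta2}, by Daszkiewicz, Kra\'skiewicz and Przebinda \cite{DKP}, and by
Barbasch, Ma, Sun and Zhu \cite{BMSZ}, whose term ``descent'' we use. For
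$\orb'=0$, the scheme $\Xi(\orb')$ is built from varieties of complexes or
symplectic null cones, whose reducedness is known; see \cite{DS,Lorincz}. We know
of no earlier reducedness theorem covering all orbits in all ranges.

\begin{introtheorem}[Corollary \ref{cor:ring}, Theorem \ref{thm:koszul}]
For every connected dual pair and every nilpotent orbit $\orb'$, there is a
$\KC$-equivariant isomorphism of algebras
\[
\C[\theta(\cl{\orb'})]\simeq
\bigl(\C[W]\otimes_{\C[\s']}\C[\cl{\orb'}]\bigr)^{\KpC}.
\]
If $\orb'$ is a descent, then $\theta(\cl{\orb'})$ is the closure of one orbit,
and its function ring has a finite resolution with terms
$\bigl(\C[W]\otimes\bigwedge^j\s'^*\otimes\C[\cl{\orb'}]\bigr)^{\KpC}$.
\end{introtheorem}

In the stable range $\C[W]$ is the tensor product of $\C[\s']$ with the
harmonics, and the isomorphism becomes that of \cite{NOZ}. Every nilpotent orbit
is the lift of a descent, so iteration gives a closed character formula for all
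orbit closures of these groups (Corollary~\ref{cor:character}). The proof uses
the following result.

\begin{introtheorem}[Theorem \ref{thm:rational}]
If $G$ is $Sp(p,q)$ or $O^*(2n)$, the closure of every nilpotent $\KC$-orbit in
$\s$ is normal and has rational singularities. In particular it is
Cohen--Macaulay.
\end{introtheorem}

Our proof also covers $GL_n(\C)$, $GL_n(\bbH)$ and $U(p,q)$. For these groups
normality is known, by Kraft--Procesi \cite{KP}, Ohta \cite{Ohta1} and Lusztig's
embedding into affine Schubert varieties \cite[\S11]{Lusztig} respectively. For
$Sp(p,q)$ and $O^*(2n)$, the closest results known to us concern spherical
orbits \cite{BCG,BG}, symplectic determinantal varieties \cite{Lorincz}, and
symmetric quivers of finite type $A$ \cite{KLR}. The analogous statement for
$GL_n(\R)$ is false \cite{Trevisiol}.

For the first pair of Table~\ref{table:range}, the descent condition governs
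reducedness itself.

\begin{introtheorem}[Theorems \ref{thm:descent} and \ref{thm:OSp}]
Let $(G,G')=(O(p,q),Sp(2n,\R))$ with $p,q\ge n$. If $\orb'$ is not a descent,
then $\Xi(\orb')$ is not reduced. If $\orb'$ is a descent, then $\Xi(\orb')$ has
a dense orbit and is generically reduced, and it is reduced whenever
$\cl{\orb'}$ is Cohen--Macaulay.
\end{introtheorem}

We do not know whether the Cohen--Macaulay hypothesis can be dropped.

In place of flatness, we exhibit the relevant varieties as images of log
canonical centers and apply a theorem of Koll\'ar and Kov\'acs \cite{KK}. The
construction is modelled on Frobenius splitting arguments. Products of minors
with a square-free leading term appear in \cite{Knutson}, saturations of Borel
orbit closures in \cite{HT1}, and the weight inequality that favors symplectic
over orthogonal groups in \cite{HT2}.

Section~\ref{sec:graded} sets up a uniform model, \S\ref{sec:reduced} proves
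reducedness, \S\ref{sec:sing} treats singularities, and \S\ref{sec:descent}
treats descents. The Appendix matches the model with the individual dual pairs.

\section{Graded pairs}\label{sec:graded}

Fix a sign $\epsilon$, a finite set $I$, a permutation $\nu$ of $I$ and an
involution $\sigma$ of $I$ with $\sigma\nu\sigma=\nu^{-1}$. A \emph{graded space
of type $(\nu,\sigma)$} is a finite dimensional space $V=\bigoplus_{i\in I}V_i$
with a non-degenerate $\epsilon$-symmetric bilinear form such that
$\form{V_i}{V_j}=0$ unless $j=\sigma i$. Let $\KC=\KC(V)$ be its group of degree
preserving isometries, and put
\[
\s=\s(V)=\{x\in\operatorname{End}V\mid x^*=x,\ xV_i\subset V_{\nu i}\},
\]
where $*$ denotes the adjoint. The group $\KC$ has a general linear factor for
each $\sigma$-orbit of size two. For each fixed point it has a symplectic factor
if $\epsilon=-1$, and an orthogonal factor if $\epsilon=1$.

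A \emph{graded pair} consists of $V$ and a graded space $V'$ of type
$(\nu,\sigma')$ with the same sign, where $\sigma'=\nu\sigma$. Write
$\KpC=\KC(V')$ and $\s'=\s(V')$. Denoting degree preserving maps by $\Hom^I$, we put
\[
W=\Hom^I(V',V),\qquad \varphi(A)=AA^*,\qquad \psi(A)=A^*A .
\]
Through $x\mapsto b_x=\form{x\,\cdot}{\cdot}'$, we identify $\s'$ with the space
of $\epsilon$-symmetric forms on $V'$ that pair $V'_i$ only with $V'_{\sigma i}$.
Then $\psi(A)$ is the pull-back of the form of $V$ by $A$.

Every connected dual pair comes from a graded pair with $\epsilon=-1$, while
$(O(p,q),Sp(2n,\R))$ comes from one with $\epsilon=1$; see the Appendix. Let
$W^\circ\subset W$ be the open set of injective maps.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $X\subset W$ is closed and $\KC$-stable, then $\psi(X)$ is closed and
$\C[\psi(X)]=\C[X]^{\KC}$. The same holds for $\varphi$ and $\KpC$.
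\item The map $\psi|_{W^\circ}$ is smooth, and its non-empty fibers are
$\KC$-orbits.
\item An element $x\in\s'$ lies in $\psi(W^\circ)$ if and only if
\begin{equation}\label{eq:descent}
\dim V_i\ge\dim V'_i+\dim V'_{\sigma i}-\rank(x|_{V'_i})\qquad(i\in I).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the first fundamental theorem of invariant theory and
reductivity. The differential of $\psi$ at $A$ sends $C$ to
$\form{C\cdot}{A\cdot}+\form{A\cdot}{C\cdot}$, and is onto when $A$ is injective.
Together with Witt's theorem this gives (2).

If $A$ is injective, it embeds the radical of $b_x$ in $V'_i$ into the
annihilator of $AV'_{\sigma i}$, which gives \eqref{eq:descent}. Conversely, embed
a graded complement of the radical isometrically. Then \eqref{eq:descent} leaves
room to embed the radical as a totally isotropic subspace of the orthogonal
complement.
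\end{proof}

\begin{definition}
A nilpotent orbit $\orb'\subset\s'$ is a \emph{descent} if
$\orb'\subset\psi(W^\circ)$. In that case $W^\circ\cap\psi^{-1}(\orb')$ is one
$\KC\times\KpC$-orbit. Its image under $\varphi$ is a nilpotent $\KC$-orbit
$\orb$, the \emph{lift} of $\orb'$.
\end{definition}

The space $W$ is itself of the form $\s(\cdot)$. Grade $\mathbb V=V'\oplus V$ by
two copies $I'\sqcup I$ of $I$, with involution $\sigma'\sqcup\sigma$ and
permutation $i'\mapsto i\mapsto(\nu i)'$. Then $A\mapsto A+A^*$ gives
\begin{equation}\label{eq:double}
W\simeq\s(\mathbb V),\qquad \KC\times\KpC=\KC(\mathbb V).
\end{equation}
We call $A$ nilpotent if $A+A^*$ is nilpotent, or equivalently if $\psi(A)$ is.

For $x\in\nil(\s)$, let $F$ be its weight filtration. This is the unique
increasing filtration of $V$ with $xF_k\subset F_{k-2}$ and
$x^k:\operatorname{gr}_k\simeq\operatorname{gr}_{-k}$ for $k\ge0$. Its terms are
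sums of spaces $\ker x^a\cap\im x^b$, hence graded. By uniqueness it is
\emph{self-dual}: $F_k^\perp=F_{-k-1}$. Let $P\subset\KC$ be its stabilizer, a
parabolic subgroup, and put
\[
U=\{y\in\s\mid yF_k\subset F_{k-2}\ \text{for all }k\}
 =\{y\in\s\mid \form{yF_a}{F_b}=0\ \text{for }a+b\le1\}.
\]
The next lemma is a standard construction.

\begin{lemma}\label{lem:weight}
The orbit $P\cdot x$ is open in $U$, and $\KC\times^PU\to\s$ is a resolution of
$\cl{\KC\cdot x}$. In particular $\cl{\KC\cdot x}=\KC\cdot U$.
\end{lemma}

\begin{proof}
Let $y\in U$. By $\mathfrak{sl}_2$-theory, $y=[z,x]$ for some
$z\in\operatorname{End}V$ preserving $F$. We may replace $z$ by its degree
preserving part. Since $y=y^*=-[z^*,x]$, we may then replace $z$ by
$(z-z^*)/2\in\operatorname{Lie}P$. So $P\cdot x$ is open in $U$. The map is
proper, and it is birational onto its image because the stabilizer of $x$ lies
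in $P$.
\end{proof}

\begin{lemma}\label{lem:normalform}
Let $\epsilon=-1$. Then $\nil(\s)$ has finitely many $\KC$-orbits. For
$x\in\nil(\s)$ and $i\in I$, put $M_k=V_i\cap\ker x\cap\im x^k$. The stabilizer of
$x$ in $\KC$ is transitive on each non-empty set $M_k\setminus M_{k+1}$.
\end{lemma}

\begin{proof}
Let $v\in M_k\setminus M_{k+1}$, and write $v=x^kw$ with $w$ homogeneous. Since
$v\notin\im x^{k+1}=(\ker x^{k+1})^\perp$, there is
$w'\in V_{\sigma i}\cap\ker x^{k+1}$ with $\form{v}{w'}=1$.

Let $\ell$ be the length of the $\nu$-orbit of $i$, which is also that of
$\sigma i$. The polynomial $\gamma(t)=\sum_{a=0}^k\form{x^{k-a}w}{w'}t^a$ has
constant term $1$ and is a polynomial in $t^\ell$. Replacing $w'$ by
$\gamma(x)^{-1}w'\in V_{\sigma i}$, we obtain
$\form{x^aw}{x^bw'}=\delta_{a+b,k}$. The two strings $\{x^aw\}$ and $\{x^bw'\}$ are
isotropic, because $x$ is self-adjoint and the form is alternating. They
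therefore span an orthogonal summand $J(i,k)$ of $(V,x)$, whose isomorphism type,
with $v$ marked, depends only on $(i,k)$.

By induction $(V,x)$ is an orthogonal sum of such blocks, which gives finiteness.
As a graded $\C[x]$-module, $J(i,k)$ is the sum of two indecomposables of length
$k+1$, with socles in degrees $i$ and $\nu^k\sigma i$. The substitution
$(w,w')\mapsto(w',-w)$ shows that $J(i,k)\simeq J(\nu^k\sigma i,k)$. By the
Krull--Schmidt theorem, $(V,x)$ thus determines the multiset of isomorphism
classes of its blocks. Hence the orthogonal complement of $J(i,k)$ is independent
of $v$ up to isomorphism, and transitivity follows.
\end{proof}

\section{Inverse image of a nilpotent orbit closure}\label{sec:reduced}

In this section and the next we assume $\epsilon=-1$, so that $\KC$ and $\KpC$ are
connected.

We begin with the facts we need about Du Bois singularities. For a variety $X$,
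let $H^j_h(X)$ be the cohomology of the structure sheaf in the $h$-topology. It
is contravariant in $X$, and equals the hypercohomology of the Du Bois complex
$\underline\Omega^0_X$. An affine variety $X$ is \emph{Du Bois} if and only if
$H^0_h(X)=\C[X]$ and $H^j_h(X)=0$ for $j>0$. For these statements, and for (D1) and
(D2) below, see \cite[\S\S4, 6, 7]{HJ}.

\begin{itemize}
\item[(D1)] If $X$ is smooth, then $H^j_h(X)=H^j(X,\cO_X)$. If $X$ is affine, then
$\C[X]\to H^0_h(X)$ is injective.
\item[(D2)] Let $f:X'\to X$ be proper and an isomorphism over the complement of a
closed subset $Z$. There is a natural long exact sequence
\[
\cdots\to H^j_h(X)\to H^j_h(X')\oplus H^j_h(Z)\to H^j_h(f^{-1}Z)\to\cdots .
\]
\item[(D3)] \cite[Th.~2.3, Cor.~2.4]{Kovacs}
Let $X\to Y$ be a morphism of affine varieties such that $\C[Y]\to\C[X]$ is a split
injection of $\C[Y]$-modules. If $X$ is Du Bois, so is $Y$.
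\item[(D4)] \cite[Th.~1.5]{KK}
Let $f:Y\to X$ be a proper surjective morphism with connected fibers between
normal varieties. Let $\Delta$ be an effective $\Q$-divisor with $(Y,\Delta)$ log
canonical and $K_Y+\Delta\sim_{\Q,f}0$. Then the image of any union of log
canonical centers of $(Y,\Delta)$ is Du Bois.
\end{itemize}

\begin{lemma}\label{lem:intersection}
Let $X_1,X_2$ be closed subsets of an affine space. If $X_1\cup X_2$ is Du Bois,
then $I(X_1)+I(X_2)$ is radical.
\end{lemma}

\begin{proof}
Let $f$ vanish on the set $X_1\cap X_2$. Apply (D2) to $X_1\to X_1\cup X_2$ with
$Z=X_2$. The pair $(f|_{X_1},0)$ comes from $H^0_h(X_1\cup X_2)$, hence from a
polynomial $g$. By (D1), $g\in I(X_2)$ and $f-g\in I(X_1)$.
\end{proof}

Let $(V,V')$ be a graded pair, $H=\KC\times\KpC$, and $B\subset H$ a Borel
subgroup. Each of the spaces $V_i^*$ and $V'_i$ has a unique $B$-stable complete
flag. Choose bases whose initial segments span these flags. Regarding
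$A|_{V'_i}$ as a bilinear form on $V_i^*\times V'_i$, we write a point of $W$ as a
family of matrices indexed by $I$.

Now append to each of these bases further vectors, fixed by $H$, until it has $N$
elements. We obtain an $H$-module $\widehat W=\bigoplus_{i\in I}M_N(\C)$, whose
upper left corners form $W$. A \emph{corner subspace} of $\widehat W$ is a subspace
defined by the vanishing of all entries in a family of upper left rectangles,
each of size $r\times c$ with $r+c\le N+1$. Such a subspace is $B$-stable, so its
$H$-saturation is closed.

\begin{proposition}\label{prop:DB}
If $U_1,\dots,U_m$ are corner subspaces, then $\bigcup_jH\cdot U_j$ is Du Bois.
\end{proposition}

\begin{proof}
Let $z_{i,ab}$ be the matrix entries and $\Delta_{i,s}$ the upper left $s\times s$
minor of the $i$-th matrix. Put
\[
f=\prod_{i\in I}\prod_{s=1}^N\Delta_{i,s},\qquad
f_0=\prod_{i\in I}\ \prod_{a+b\le N+1}z_{i,ab}.
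\]
Up to sign, $f_0$ is the product of the antidiagonal terms of the minors.

Give $z_{i,ab}$ the weight $ab$. By the rearrangement inequality, the antidiagonal
term is the unique term of lowest weight in each minor. So $f$ degenerates to
$\pm f_0$ under a one-parameter group. As $f_0$ is square-free, semicontinuity of
the log canonical threshold \cite[Ch.~9]{Laz} shows that
$(\widehat W,\operatorname{div}f)$ is log canonical at the origin. By homogeneity
it is log canonical everywhere.

Next, every corner subspace $U\ne\widehat W$ is a log canonical center. Let $w(z)$
be the number of defining rectangles containing the entry $z$. The corresponding
monomial valuation $v_w$ has center $U$ and log discrepancy $\sum_zw(z)$ on
$\widehat W$. Each term of $\Delta_{i,s}$ has at least
\[
\max\{0,\ \min(r,s)+\min(c,s)-s\}
\]
factors in an $r\times c$ rectangle of the $i$-th matrix, with equality for the
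antidiagonal term. Since all entries of the rectangles divide $f_0$, we get
$v_w(f)\ge v_w(f_0)=\sum_zw(z)$. This proves the claim.

The polynomial $f$ is a $B$-eigenvector, so it defines a divisor
$D=H\times^B\operatorname{div}f$ on
\[
Y=H\times^B\widehat W\simeq H/B\times\widehat W .
\]
Locally over $H/B$ the pair $(Y,D)$ is a product. Hence it is log canonical, and
$H\times^BU$ is a log canonical center.

Let $T$ be one of the modules $V_i^*$, $V'_i$, with tautological flag
$T_1\subset T_2\subset\cdots$ on $H/B$. Put $L(T)=\bigotimes_{s<\dim T}\det T_s^*$.
The minor $\Delta_{i,s}$ is the determinant of a pairing between the $s$-th members
of two flags, and the members of dimension $\ge\dim T$ are trivial bundles. So
$\cO_Y(D)$ is the pull-back of $\bigotimes_TL(T)$. We compare this with the
anticanonical bundle, one factor of $H$ at a time.
\begin{itemize}
\item A general linear factor acts on exactly two of the modules $T$, and they are
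dual to each other. The two bundles $L(T)$ are isomorphic, and their product is the
anticanonical bundle of its flag variety.
\item A factor $Sp(2d,\C)$ acts on exactly one $T$. Since
$\det T_s\simeq\det T_{2d-s}$, the bundle $L(T)$ has weight
$2(\varpi_1+\dots+\varpi_{d-1})+\varpi_d=2\rho-\varpi_d$.
\end{itemize}
Thus $-K_Y-D$ corresponds to a dominant weight and is base point free. Let $D'$ be
a general member of a base point free linear system in this class. By Bertini's
theorem on a log resolution, $(Y,D+D')$ is log canonical. It retains the centers
$H\times^BU$, and $K_Y+D+D'\sim0$. Now apply (D4) to the projection
$Y\to\widehat W$.
\end{proof}

\begin{theorem}\label{thm:reduced}
Let $(V,V')$ be any graded pair with $\epsilon=-1$, and let $Z\subset\nil(\s')$ be
closed and $\KpC$-stable. Then $Z$ is Du Bois, and $W\times_{\s'}Z$ is reduced.
\end{theorem}

\begin{proof}
Put $E_i=V'_i\oplus V_i$ and $E=\bigoplus_iE_i$. Let $S$ be the space of alternating
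forms on $E$ that pair $E_i$ only with $E_{\sigma i}$, and let $\res:S\to\s'$ be the
restriction to $V'$. Consider
\[
Z^+=\res^{-1}(Z),\qquad
\Gamma=\{\form{C\cdot}{C\cdot}\mid C\in\Hom^I(E,V)\}\subset S .
\]
We shall show that $Z^+\cup\Gamma$ is Du Bois, and then recover $W\times_{\s'}Z$ from
$Z^+\cap\Gamma$.

Take a graded space $V^\natural$ of type $(\nu,\sigma)$ with
$\dim V_i^\natural\ge2\dim E$ for all $i$, and put $\KC^\natural=\KC(V^\natural)$.
Pulling back its form gives a surjection $Q:\Hom^I(E,V^\natural)\to S$, which is the
affine quotient by $\KC^\natural$. We use Proposition~\ref{prop:DB} for the pair
$(V^\natural,V')$, with $N$ large and $H=\KC^\natural\times\KpC$. Let the first
$\dim V_i$ vectors appended to $V'_i$ be a basis of $V_i$. This defines a coordinate
projection $\pi:\widehat W\to\Hom^I(E,V^\natural)$.

The set $(Q\pi)^{-1}(Z^+)$ consists of the points whose corner in
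$\Hom^I(V',V^\natural)$ is mapped into $Z$ by the moment map. These corners form a
closed $H$-stable set of nilpotent elements. By \eqref{eq:double} and
Lemma~\ref{lem:normalform}, it is a finite union of orbit closures. By
Lemma~\ref{lem:weight}, each of these is the saturation of a subspace
\[
\{A\mid A(F_k\cap V')\subset F_{k-2}\cap V^\natural\ \text{for all }k\}.
\]
After conjugating we may assume that $B$ preserves $F$. The displayed conditions
then say that certain upper left rectangles vanish. So $(Q\pi)^{-1}(Z^+)$ is a finite
union of saturations of corner subspaces.

Next choose a $B$-stable graded subspace $R\subset V^\natural$ whose quotient by its
radical is isometric to $V$. If $\sigma i=i$, take for $R_i$ the member of the flag
of dimension $(\dim V_i^\natural+\dim V_i)/2$. If $\sigma i\ne i$, take $R_i$ of
dimension $\dim V_i$ and $R_{\sigma i}=V^\natural_{\sigma i}$, for one $i$ in each
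such $\sigma$-orbit. Then $U_0=\pi^{-1}\Hom^I(E,R)$ is a $\KpC$-stable corner
subspace, and $Q\pi(H\cdot U_0)=\Gamma$.

By Proposition~\ref{prop:DB}, the set $X=(Q\pi)^{-1}(Z^+)\cup H\cdot U_0$ is Du Bois.
It is the product of $\pi(X)$ with an affine space, and
$\C[\pi(X)]^{\KC^\natural}=\C[Z^+\cup\Gamma]$. Thus $Z^+\cup\Gamma$ is Du Bois by
(D3). If we omit $U_0$, the same argument shows that $Z^+$, and hence $Z$, is Du Bois.
By Lemma~\ref{lem:intersection}, the scheme theoretic intersection $Z^+\cap\Gamma$ is
reduced.

Finally let $\Omega\subset S$ be the open set of forms $\beta$ for which $c=\beta|_V$
is non-degenerate. Define $A_\beta\in W$ by $\beta(v',v)=c(A_\beta v',v)$. The map
\[
\beta\longmapsto\bigl(c,\ A_\beta,\ \res\beta-c(A_\beta\cdot,A_\beta\cdot)\bigr)
\]
is an isomorphism $\Omega\simeq\mathcal C\times W\times\s'$, where $\mathcal C$ is the
variety of all such forms $c$. It identifies $\Gamma\cap\Omega$ with
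$\mathcal C\times W\times\{0\}$.

Put $G_V=\prod_iGL(V_i)$, and define $\mu:W\times G_V\to\Gamma\cap\Omega$ by pulling
back the form of $V$ along $(v',v)\mapsto Av'+gv$. In the coordinates above,
\[
\mu(A,g)=\bigl(\form{g\cdot}{g\cdot},\ g^{-1}A,\ 0\bigr).
\]
Since $G_V$ is transitive on $\mathcal C$, the map $\mu$ is smooth. Moreover
$\res\mu(A,g)=\psi(A)$. Therefore
\[
(W\times_{\s'}Z)\times G_V=\mu^{-1}(Z^+\cap\Gamma)
\]
as schemes. The right side is smooth over a reduced scheme, so it is reduced.
\end{proof}

Combining this with Lemma~\ref{lem:basic}(1), we obtain the function ring of the lift.

\begin{corollary}\label{cor:ring}
For $Z$ as in Theorem~\ref{thm:reduced}, the set $\theta(Z)=\varphi(\psi^{-1}(Z))$ is
closed in $\nil(\s)$, and
$\C[\theta(Z)]\simeq(\C[W]\otimes_{\C[\s']}\C[Z])^{\KpC}$ as $\KC$-algebras.
\end{corollary}

\section{Singularities of orbit closures}\label{sec:sing}

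To pass from Du Bois to rational singularities, we build a smooth variety over the
orbit closure one line at a time.

\begin{lemma}\label{lem:linear}
Let $\mathcal E$ be a vector bundle on a variety $Z$, and let
$Y\subset\bbP(\mathcal E)$ be closed. Suppose that each fiber of $f:Y\to Z$ is, as a
set, a non-empty linear subspace. Then $f^*:H^j_h(Z)\to H^j_h(Y)$ is an isomorphism for
all $j$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$. By generic flatness and generic reducedness of fibers,
there is a smooth dense open set $Z^\circ$ over which $Y$ is a projective subbundle.
Resolving the closure of $Z^\circ$ in the Grassmann bundles of $\mathcal E$ gives a
smooth variety $Z_1$, proper over $Z$ and isomorphic to it over $Z^\circ$. The subbundle
extends to a projective bundle $Y_1\to Z_1$. The resulting proper map $Y_1\to Y$ is an
isomorphism over $f^{-1}(Z^\circ)$.

Let $Z_2=Z\setminus Z^\circ$, and let $Z_{12}\subset Z_1$, $Y_2\subset Y$,
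$Y_{12}\subset Y_1$ be its inverse images. The map $H^*_h(Z_1)\to H^*_h(Y_1)$ is an
isomorphism by (D1) and the projective bundle formula. The maps
$H^*_h(Z_2)\to H^*_h(Y_2)$ and $H^*_h(Z_{12})\to H^*_h(Y_{12})$ are isomorphisms by
induction. Apply the five lemma to the sequences (D2) for $Z_1\to Z$ and $Y_1\to Y$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $V$ be a graded space with $\epsilon=-1$, let $x\in\nil(\s)$, and put
$Z=\cl{\KC\cdot x}$. The resolution $\mathcal R=\KC\times^PU$ of Lemma~\ref{lem:weight}
satisfies
\[
H^0(\mathcal R,\cO)=\C[Z],\qquad H^j(\mathcal R,\cO)=0\quad(j>0).
\]
Consequently $Z$ is normal, has rational singularities, and is Cohen--Macaulay.
\end{theorem}

\begin{proof}
By Witt's theorem, $\mathcal R$ is the variety of pairs $(y,F')$, where $y\in\s$ and $F'$
is a graded self-dual filtration with the same graded dimensions as $F$, such that
$yF'_k\subset F'_{k-2}$. We first rewrite this condition as the stability of a flag.

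Grade $\widetilde V=V\oplus V\oplus V$ by $I\times\{0,1,2\}$, and for $y\in\s$ put
\[
\form{v}{w}=\form{v_0}{w_2}+\form{v_1}{w_1}+\form{v_2}{w_0},\qquad
\widetilde y(v_0,v_1,v_2)=(yv_2,v_0,v_1).
\]
This is a graded space for the involution $(i,a)\mapsto(\sigma i,2-a)$ and the
permutation $(i,0)\mapsto(i,1)\mapsto(i,2)\mapsto(\nu i,0)$. We have
$\widetilde y\in\s(\widetilde V)$, and $\widetilde y$ is nilpotent if $y$ is. For
$(y,F')\in\mathcal R$, the filtration
\[
\widetilde F'_h=F'_{\lfloor(h-2)/3\rfloor}\oplus F'_{\lfloor h/3\rfloor}
\oplus F'_{\lfloor(h+2)/3\rfloor}\qquad(h\in\Z)
\]
is graded, self-dual and $\widetilde y$-stable.

Conversely, let $y\in\s$, and let $\Phi_h=\Phi^0_h\oplus\Phi^1_h\oplus\Phi^2_h$ be a
graded, self-dual, $\widetilde y$-stable filtration with these graded dimensions. Put
$F'_k=\Phi^1_{3k}$. Stability gives
\[
\Phi^0_{3k+2}\subset\Phi^1_{3k+2}=F'_k\subset\Phi^2_{3k}=\Phi^2_{3k-2},
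\]
and both inclusions are equalities by dimension. Hence $\Phi=\widetilde F'$. The inclusion
$y\Phi^2_{3k-2}\subset\Phi^0_{3k-2}$ reads $yF'_k\subset F'_{k-2}$, so
$(y,F')\in\mathcal R$.

Each quotient $\widetilde F'_h/\widetilde F'_{h-1}$ lies in only one of the three summands,
so $\widetilde y$ acts on it by zero. Thus every refinement of $\widetilde F'$ is
$\widetilde y$-stable. Fix a complete graded self-dual flag refining $\widetilde F$. Let
$i_1,\dots,i_d$ be the degrees of its first $d=\frac12\dim\widetilde V$ quotients. Define
$Y_d$ to be the variety of tuples $(y,L_1\subset\dots\subset L_d)$, where $y\in\s$, the
$L_a\subset\widetilde V$ are graded, isotropic and $\widetilde y$-stable, and
$L_a/L_{a-1}$ is a line of degree $i_a$. By the preceding discussion, $Y_d$ is a bundle of
flag varieties over $\mathcal R$. So it is smooth, and
$H^j(Y_d,\cO)=H^j(\mathcal R,\cO)$.

Let $Y_m$ be the image of $Y_d$ obtained by forgetting $L_{m+1},\dots,L_d$. We get proper
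surjections
\[
Y_d\to Y_{d-1}\to\dots\to Y_0=Z .
\]
Fix a point of $Y_m$. Let $\bar y$ be the nilpotent operator induced by $\widetilde y$ on
the graded space $\bar V=L_m^\perp/L_m$. The fiber of $Y_{m+1}\to Y_m$ is a closed set of
lines in $\bar V_{i_{m+1}}\cap\ker\bar y$, and it is stable under the stabilizer of
$\bar y$ in $\KC(\bar V)$. By Lemma~\ref{lem:normalform} it is a union of sets
$\bbP(M_k)\setminus\bbP(M_{k+1})$. Being closed, it equals one of the linear spaces
$\bbP(M_k)$.

Lemma~\ref{lem:linear} and (D1) now give $H^j_h(Z)\simeq H^j(Y_d,\cO)$. Since $Z$ is affine
and Du Bois by Theorem~\ref{thm:reduced}, the assertion about $H^j(\mathcal R,\cO)$ follows.
It says that $Z$ is normal with rational singularities, and such varieties are
Cohen--Macaulay.
\end{proof}

\begin{corollary}\label{cor:components}
For any graded pair with $\epsilon=-1$ and any nilpotent orbit $\orb'$, the irreducible
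components of $\Xi(\orb')$ and of $\theta(\cl{\orb'})$ are orbit closures. They are normal
and have rational singularities.
\end{corollary}

\begin{proof}
Both sets are finite unions of nilpotent orbits of connected groups. Apply
Theorem~\ref{thm:rational} to $\mathbb V$ in \eqref{eq:double} and to $V$.
\end{proof}

\section{Lifting of descents}\label{sec:descent}

We now allow both signs $\epsilon$.

\subsection{The dense orbit}

\begin{theorem}\label{thm:descent}
Let $\orb'$ be a descent, with lift $\orb$.
\begin{enumerate}
\item The orbit $W^\circ\cap\psi^{-1}(\orb')$ is dense in $\Xi(\orb')$. Hence
$\theta(\cl{\orb'})=\cl\orb$.
\item The scheme $\Xi(\orb')$ is generically reduced, and
$\codim_W\Xi(\orb')=\codim_{\s'}\orb'$.
\item If $\cl{\orb'}$ is Cohen--Macaulay, then $\Xi(\orb')$ is reduced and Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $x\in\orb'$, with weight filtration $F$ on $V'$ and subspace $U\subset\s'$. Write
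$F^i_k=F_k\cap V'_i$. An injective map in $\psi^{-1}(x)$ sends $F^i_k$ and
$F^{\sigma i}_{1-k}$ to mutually orthogonal subspaces. Hence
\begin{equation}\label{eq:room}
\dim F^i_k+\dim F^{\sigma i}_{1-k}\le\dim V_i .
\end{equation}

We claim that each irreducible component $X$ of $\psi^{-1}(U)$ meets $W^\circ$. Choose
$A\in X$ lying on no other component, such that its rank on each $F^i_k$ is the largest
attained on $X$. Suppose that $A$ is not injective on $V'_i$. Let $k$ be the least index for
which $F^i_k$ contains a non-zero vector $u_0\in\ker A$. Choose a linear form $\xi$ on $V'$,
vanishing on $F_{k-1}$ and on $V'_j$ for $j\ne i$, with $\xi(u_0)=1$. Put
\[
M=AF^i_k\ \subset\ M'=V_i\cap(AF^{\sigma i}_{1-k})^\perp .
\]
By \eqref{eq:room} we have $\dim M'\ge\dim F^i_k>\dim M$, so there is $v\in M'\setminus M$.

If $k\le0$, we can take $v$ isotropic. This is automatic unless $\epsilon=1$ and
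$\sigma i=i$. In that case $F^i_k\subset F^i_{1-k}$, so $M\perp M'$. Also $A$ has a kernel on
$F^i_{1-k}$, so $\dim M'/M\ge2$. Thus $M'/M$ contains a non-zero isotropic vector.

Let $A_t=A+t\,v\otimes\xi$. For $u\in F_a$ and $u'\in F_b$ with $a+b\le1$, we have
\[
\form{A_tu}{A_tu'}=t\xi(u)\form{v}{Au'}+t\xi(u')\form{Au}{v}+t^2\xi(u)\xi(u')\form{v}{v}.
\]
If $\xi(u)\ne0$, then $a\ge k$ and $b\le1-k$, so $\form{v}{Au'}=0$. The second term vanishes
for the same reason. If $\xi(u)\xi(u')\ne0$, then $2k\le1$, so $\form{v}{v}=0$. Therefore the
line $\{A_t\}$ lies in $\psi^{-1}(U)$, and hence in $X$. But $A_tF^i_k=M+\C v$ for $t\ne0$,
which contradicts the choice of $A$. The claim is proved.

The map $W^\circ\cap\psi^{-1}(U)\to U$ is smooth, hence open, and $\orb'\cap U$ contains a
dense open subset of $U$. So $W^\circ\cap\psi^{-1}(\orb'\cap U)$ is dense in $\psi^{-1}(U)$.
Since $\Xi(\orb')=\KpC\cdot\psi^{-1}(U)$ as a set, this gives (1). Part (2) follows from (1)
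and the smoothness of $\psi$ on $W^\circ$.

The scheme $\Xi(\orb')$ is cut out of $W\times\cl{\orb'}$ by the $\dim\s'$ coordinates of
$(A,z)\mapsto\psi(A)-z$. By (2) it has codimension $\dim\s'$ there. If $\cl{\orb'}$ is
Cohen--Macaulay, these equations form a regular sequence. Then $\Xi(\orb')$ is
Cohen--Macaulay and generically reduced, hence reduced.
\end{proof}

\begin{remark}\label{rem:sharp}
For $(U(p,q),U(m,n))$, assume $r_\pm<\min(m,n)\le\min(p,q)$. Then $\Xi(\orb')$ is irreducible
\emph{only} if $\orb'$ is a descent. Indeed, write the first component of $\psi$ as
$\tp{A_1}A_2$ with $A_1\in M_{p,m}$ and $A_2\in M_{p,n}$. Over $\orb'$, the ranks $\min(p,m)$
for $A_1$ and $\min(p,n)$ for $A_2$ are each attained. If $\Xi(\orb')$ is irreducible they are
attained simultaneously, and Sylvester's inequality gives $\min(p,m)+\min(p,n)\le p+r_+$. This
forces $m+n\le p+r_+$. The same applies to $q$.
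\end{remark}

\subsection{Regular functions}

Give degree $1$ to the linear functions on $W$, and degree $2$ to those on $\s$ and $\s'$. Let
$\ch$ denote the graded character in a variable $t$. Integrals are taken over maximal compact
subgroups, with total mass one.

\begin{theorem}\label{thm:koszul}
Let $\orb'$ be a descent with lift $\orb$. If $\epsilon=1$, assume that $\cl{\orb'}$ is
Cohen--Macaulay. Then there is an exact sequence of graded $\KC$-modules
\[
0\to C_{\dim\s'}\to\dots\to C_0\to\C[\cl\orb]\to0,\qquad
C_j=\Bigl(\C[W]\otimes{\textstyle\bigwedge^j}\s'^*\otimes\C[\cl{\orb'}]\Bigr)^{\KpC}.
\]
Hence, for $k\in K$,
\begin{equation}\label{eq:character}
\ch\C[\cl\orb](k)=\int_{K'}
\frac{\det(1-t^2k'\mid\s'^*)}{\det(1-t(k,k')\mid W^*)}\ \ch\C[\cl{\orb'}](k')\,dk' .
\end{equation}
\end{theorem}

\begin{proof}
For $\epsilon=-1$, the variety $\cl{\orb'}$ is Cohen--Macaulay by Theorem~\ref{thm:rational}.
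The Koszul complex of the regular sequence in the proof of Theorem~\ref{thm:descent} is an
equivariant resolution of the reduced ring $\C[\Xi(\orb')]$. Take $\KpC$-invariants and use
Lemma~\ref{lem:basic}(1).
\end{proof}

Every nilpotent orbit $\orb=\KC\cdot x$ is a lift, by the column removal construction of Kraft
and Procesi \cite{KP}. Indeed, $V'=\im x$ with the form $\form{xv}{xw}'=\form{xv}{w}$ is a graded
space of type $(\nu,\nu\sigma)$. The inclusion $A:V'\to V$ has $A^*=x$, so that $\varphi(A)=x$ and
$\psi(A)=x|_{V'}$.

Repeating this, we obtain graded spaces $V^{(j)}=\im x^j$. Put $\s_j=\s(V^{(j)})$ and
$W_j=\Hom^I(V^{(j)},V^{(j-1)})$, and let $K_j$ be a maximal compact subgroup of $\KC(V^{(j)})$.
Iterating \eqref{eq:character} gives the following formula.

\begin{corollary}\label{cor:character}
Let $\epsilon=-1$, and let $\orb=\KC\cdot x$ with $x^{e+1}=0$. For $k_0\in K$,
\[
\ch\C[\cl\orb](k_0)=\int_{K_1\times\dots\times K_e}\ \prod_{j=1}^e
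\frac{\det(1-t^2k_j\mid\s_j^*)}{\det(1-t(k_{j-1},k_j)\mid W_j^*)}\ dk_1\cdots dk_e .
\]
This applies to every nilpotent orbit of $Sp(p,q)$, $O^*(2n)$, $U(p,q)$, $GL_n(\bbH)$ and
$GL_n(\C)$.
\end{corollary}

\subsection{The pair $(O(p,q),Sp(2n,\R))$}

Here $W=M_{p,n}\oplus M_{q,n}$, $\s'=\Sym_n\oplus\Sym_n$, and
$\psi(A_+,A_-)=(\tp{A_+}A_+,\tp{A_-}A_-)$. We assume $p,q,n\ge1$.

\begin{theorem}\label{thm:OSp}
\begin{enumerate}
\item If $r_+<p<2n-r_+$ or $r_-<q<2n-r_-$, then $\Xi(\orb')$ is not reduced.
\item Let $p,q\ge n$. If $\Xi(\orb')$ is reduced, then $\orb'$ is a descent. The converse holds
if $\cl{\orb'}$ is Cohen--Macaulay.
\item The scheme $\Xi(\orb')$ is reduced for all nilpotent orbits $\orb'$ if and only if
$p,q\ge2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By symmetry assume $r_+<p<2n-r_+$, and put $k=\lfloor(p+r_+)/2\rfloor+1$. Then
$k\le\min(p,n)$. At each point of $\Xi(\orb')$ we have
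$2\rank A_+-p\le\rank\tp{A_+}A_+\le r_+$. So the upper left $k\times k$ minor $\delta$ of $A_+$
vanishes on the underlying set. We show that $\delta$ is not in the ideal of $\Xi(\orb')$.

The variety $\cl{\orb'}$ is a cone stable under the center of $GL_n$. Hence it is stable under
scaling its second component, and it contains $0$. Setting $A_-=0$ therefore maps the ideal of
$\Xi(\orb')$ into the ideal $\mathfrak a\subset\C[M_{p,n}]$ generated by the scalar products
$a_i\cdot a_j$ of the columns of $A_+$.

An element of $\mathfrak a$ that is multilinear in $a_1,\dots,a_k$ and involves no other column
is a sum of terms $(a_i\cdot a_j)g_{ij}$, where $i\ne j$ and $g_{ij}$ involves neither $a_i$ nor
$a_j$. Antisymmetrization in $a_1,\dots,a_k$ kills each such term but does not kill $\delta$. So
$\delta\notin\mathfrak a$, and $\delta$ is a non-zero nilpotent function on $\Xi(\orb')$.

(2) If $n\le p<2n-r_+$, then $r_+<n\le p$ and (1) applies. The same holds for $q$. The converse
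is Theorem~\ref{thm:descent}(3).

(3) Necessity is (1) for $\orb'=0$. Sufficiency is the stable range case \cite{NOZ,LM}, and we
recall the argument. If $p,q\ge2n$, the zero orbit is a descent. So $\psi^{-1}(0)$ is reduced of
codimension $\dim\s'$. Since $\psi$ is homogeneous, it is flat with reduced fibers. The inverse
image of a reduced subscheme under such a map is reduced.
\end{proof}

For example, the closure of the holomorphic orbit with $(r_+,r_-)=(r,0)$ is a symmetric
determinantal variety, hence Cohen--Macaulay. For $p,q\ge n$, its inverse image is reduced exactly
when $p\ge2n-r$ and $q\ge2n$.

\begin{remark}
The proof of Proposition~\ref{prop:DB} breaks down for $\epsilon=1$ in the comparison of weights.
For an orthogonal factor, the class $-K_Y-D$ is anti-dominant instead of dominant.
\end{remark}

\section{Appendix}

\subsection{The graded pairs of the classical dual pairs}

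Table~\ref{table:dictionary} lists the data for six of the seven families of irreducible dual
pairs (see \cite{Howe} for the classification). In each row $\nu=\sigma'\sigma$. The last two
columns give the dimensions of $V_i$ on the $\sigma$-orbits and of $V'_i$ on the
$\sigma'$-orbits. To reverse the order of a pair, exchange $(V,\sigma)$ and $(V',\sigma')$. For a
reducible pair, take the disjoint union of the index sets.

\begin{table}[htbp]
\caption{Dual pairs as graded pairs}\label{table:dictionary}
{\small
$\begin{array}{lcccccc}
(G,G') & \epsilon & I & \sigma i & \sigma' i & \dim V_i & \dim V'_i\\ \hline
(Sp(p,q),O^*(2n)) & -1 & \Z/2 & i & i+1 & 2p,\,2q & n\\[2pt]
(U(p,q),U(m,n)) & -1 & (\Z/2)^2 & i+(1,0) & i+(0,1) & p,\,q & m,\,n\\[2pt]
(GL_n(\bbH),GL_m(\bbH)) & -1 & \{0\} & i & i & 2n & 2m\\[2pt]
(GL_n(\C),GL_m(\C)) & -1 & \Z/2 & i+1 & i+1 & n & m\\[2pt]
(O(p,q),Sp(2n,\R)) & 1 & \Z/2 & i & i+1 & p,\,q & n\\[2pt]
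(GL_n(\R),GL_m(\R)) & 1 & \{0\} & i & i & n & m
\end{array}$}
\end{table}

In the first row, $W=M_{2p,n}\oplus M_{2q,n}$, $\s=M_{2p,2q}$ and $\s'=\Alt_n\oplus\Alt_n$. With
$J_p,J_q$ the matrices of the two symplectic forms, and up to a linear identification of $\s$,
\[
\varphi(A_+,A_-)=A_+\tp{A_-},\qquad
\psi(A_+,A_-)=(\tp{A_+}J_pA_+,\ \tp{A_-}J_qA_-).
\]
In the second row, $W=M_{p,m}\oplus M_{p,n}\oplus M_{q,m}\oplus M_{q,n}$, and
\[
\varphi(A_1,\dots,A_4)=(A_1\tp{A_3},\ A_4\tp{A_2}),\qquad
\psi(A_1,\dots,A_4)=(\tp{A_1}A_2,\ \tp{A_4}A_3).
\]
These rows and the fifth agree with the realizations in \cite[Appendix]{NOZ}, and
\eqref{eq:descent} specializes to the last column of Table~\ref{table:range}.

For the general linear pairs over $\bbH$, $\C$ and $\R$, the space $\s'$ is $\Alt_{2m}$, $M_m$ and
$\Sym_m$ respectively. The map $\psi$ is $A\mapsto\tp{A}J_nA$, $(A_1,A_2)\mapsto\tp{A_1}A_2$ and
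$A\mapsto\tp{A}A$.

\subsection{The disconnected families}\label{subsec:counter}

Each of the three families with a disconnected member has a non-reduced zero fiber already in its
smallest cases:
\[
\begin{array}{l@{\qquad}l}
(O(1,1),Sp(2,\R)): & \C[\Xi(0)]=\C[a,b]/(a^2,b^2),\\[2pt]
(GL_1(\R),GL_1(\R)): & \C[\Xi(0)]=\C[a]/(a^2),\\[2pt]
(O(1,\C),Sp(2,\C)): & \C[\Xi(0)]=\C[a,b]/(a^2,ab,b^2).
\end{array}
\]
In the first example the ring of $\KpC$-invariants is $\C[ab]/(a^2b^2)$, whereas $\theta(0)$ is a
point. So Corollary~\ref{cor:ring} fails there as well.

\end{document}
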